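\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{parskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\orbdiam}{orbdiam}

\title{On Groups of Diagonal Type with Small Orbital Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Rekv\'enyi gave explicit bounds for the orbital diameter of a primitive group of simple diagonal type, and classified the groups for which it is at most 4. We give a short proof of these results. The original argument passes through the classification of the simple groups of conjugacy width at most 3, and relies on character sums and computer calculations. We replace this step by exhibiting three elements at pairwise distance at least 3, nearly always of the form $1,x,x^2$. We also improve the general upper bound by means of a single commutator.
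\end{abstract}

\section{Introduction}

Let $G$ be a primitive permutation group on a finite set $\Omega$. Each orbit of $G$ on ordered pairs of distinct points is the edge set of an \textit{orbital graph}, which we regard as undirected. These graphs are connected \cite[Thm 3.2A]{DM}, and the largest of their diameters is the \textit{orbital diameter}, $\orbdiam(G)$. Liebeck, Macpherson and Tent \cite{LMT} described the families of primitive groups on which this number is bounded. For groups of simple diagonal type their description was made quantitative by Rekv\'enyi \cite{Rek}, whose results are the subject of this paper.

We first recall the groups. Fix a non-abelian finite simple group $T$ and $k\geq 2$. Let $D\leq T^k$ consist of the constant tuples, and let $\Omega=\{Dh : h\in T^k\}$. The group $\Aut(T)\times S_k$ acts on $T^k$, with the first factor acting on all entries at once and the second permuting them, and so it acts on $\Omega$. Together with the right multiplications by $T^k$ it generates a group $D(k,T)\cong T^k.(\Out(T)\times S_k)$. The groups of \textit{simple diagonal type} are the primitive groups $G=T^k.X\leq D(k,T)$. The stabilizer in $G$ of the point $D$ is a subgroup $D_A$ of $\Aut(T)\times S_k$, and we let $X_0$ be its projection to $\Aut(T)$. If $k\geq 3$, then $D_A$ is transitive on the coordinates \cite[Thm 4.5A]{DM}. For $t\in T\setminus 1$, let $\Gamma_0^t$ be the orbital graph containing the edge $\{D,D(1^{k-1},t)\}$, where $1^{k-1}$ stands for $k-1$ entries equal to $1$.

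The bounds involve the following numbers.

\begin{definition}
Let $t\in T\setminus 1$ and $\Inn(T)\leq Y\leq \Aut(T)$. The length $l_t^Y(g)$ of $g\in T$ is the least $n\geq 0$ such that $g$ is a product of $n$ elements of $t^{\pm Y}=\{t^{\pm\alpha}:\alpha\in Y\}$. Put
$$c_Y(T,t)=\max_{g\in T}l_t^Y(g),\qquad c_Y(T)=\max_{t\in T\setminus 1}c_Y(T,t).$$
When $Y$ is $\Inn(T)$, $X_0$ or $\Aut(T)$, we write $i$, $X$ or $A$ respectively in place of $Y$.
\end{definition}

We always have $c_Y(T,t)\geq 2$, since the non-identity elements of $T$ do not all have the same order. Also $c_A(T)\leq c_X(T)\leq c_i(T)$.

The main result of \cite{Rek} consists of the following bounds and the classification that is deduced from them. We prove both in full.

\begin{theorem*}[\ref{bounds}]
For $G=T^k.X$ of simple diagonal type and $t\in T\setminus 1$,
$$\tfrac12(k-1)c_X(T,t)+1\leq \diam(\Gamma_0^t)\leq (k-1)c_i(T).$$
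\end{theorem*}

\begin{theorem*}[\ref{classification}]
Let $G=T^k.X$ be of simple diagonal type.
\begin{enumerate}
\item If $\orbdiam(G)=2$, then $k=2$ and $c_A(T)=2$.
\item If $\orbdiam(G)=3$, then $k=2$ and $c_A(T)\leq 3$.
\item If $\orbdiam(G)=4$, then either $k=2$ and $c_A(T)\leq 4$, or $k=3$ and $c_A(T)=2$.
\end{enumerate}
\end{theorem*}

The difficulty lies in the cases $k=3$ and $k=4$ of the classification. Rekv\'enyi observed that for $k=3$, three elements of $T$ at pairwise distance 3 force the diameter to exceed 4 \cite[Lemmas 5.3, 5.4]{Rek}. She obtained such elements by first classifying the simple groups of conjugacy width at most 3. That classification uses the list of strongly real simple groups, tables of unipotent Jordan blocks, the covering numbers of several families, character estimates for $G_2(3^n)$, and computations in GAP and CHEVIE.

We keep her observation, and also her way of bounding distances by sums of lengths, but we write the three elements down directly. For $1,x,x^2$ to work, it is enough that neither $x$ nor $x^2$ be a product of at most two elements of $t^{\pm A}$. This can usually be seen from the order of $x$, or from the fact that $x$ is not real. (Non-real elements are used in \cite[Lemma 5.3]{Rek} for the family $F_4(2^n)$.) The results on widths in \cite[Section 4]{Rek} are thus bypassed, and we neither use nor reprove them. We still rely on the classification of finite simple groups, but we need no character sums and no computer.

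Finally, \cite[Thm 6.1]{Rek} gives $\orbdiam(T^k.S_k)\leq 24(k-1)c_i(T)^2$. Dona, Liebeck and Rekv\'enyi \cite[Prop.\ 7.1]{DLR} later determined this orbital diameter up to a constant factor. They used their theorem, proved case by case, that some product of boundedly many conjugates of $t^{\pm1}$ is an involution. The following bound has an elementary proof.

\begin{theorem*}[\ref{upper}]
For all $k\geq 2$ we have $\orbdiam(T^k.S_k)\leq 2(k+1)c_i(T)$.
\end{theorem*}

\section{Preliminary Results}

Here we state the facts about simple groups that we quote. They are used only in Section \ref{lengths}. The first is due to Arad, Chillag and Moran.

\begin{theorem}[{\cite[Thms 2.1, 4.2(a)]{ACM}}]\label{acm}
If $T$ is $PSL_2(q)$ with $q\geq 4$, or $J_1$, then $C^3=T$ for every non-identity conjugacy class $C$. In particular $1\in C^3$.
\end{theorem}

\begin{theorem}[\cite{Zs}]\label{zsig}
Let $q\geq 2$ and $e\geq 3$ be integers with $(q,e)\neq(2,6)$. Then there is a prime $r$ such that $q$ has multiplicative order $e$ modulo $r$.
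\end{theorem}

Next we need the basic structure of groups of Lie type, for which see \cite[Chapters 8, 12--14]{Carter} and \cite[Chapters 2, 3]{GLS}.

\begin{lemma}\label{lie}
Let $T$ be a simple group of Lie type over $\mathbb{F}_q$ in characteristic $p$, other than ${}^2B_2(q)$, ${}^2G_2(q)$ and ${}^2F_4(2)'$. Let $(B,N)$ be its standard $BN$-pair, with root subgroups $U_\beta$.
\begin{enumerate}
\item We have $T=BNB$, and $N$ permutes the root subgroups. Two root subgroups that are not opposite generate a $p$-group.
\item Every automorphism of $T$ is an automorphism that normalizes $B$ and permutes the root subgroups, followed by an inner automorphism.
\item Let $U_\alpha$ be the root subgroup of the highest root. Then $Z(U_\alpha)$ is normal in $B$. The group $L=\langle Z(U_\alpha),Z(U_{-\alpha})\rangle$ is $SL_2(q)$ or $PSL_2(q)$, unless $T={}^2F_4(q)$, in which case it is ${}^2B_2(q)$.
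\end{enumerate}
\end{lemma}

An element is \textit{real} if it is conjugate to its inverse. Part 1 of the next lemma is in \cite{Suzuki}, and the entry for ${}^2G_2(q)$ is in \cite{Ward}. The rest can be read from the class lists and maximal subgroups in \cite{Atlas}.

\begin{lemma}\label{data}
\begin{enumerate}
\item A Sylow $2$-subgroup $U$ of ${}^2B_2(q)$, $q\geq 8$, has $|U:Z(U)|=q$, and no element of $U\setminus Z(U)$ is real in ${}^2B_2(q)$.
\item Each of the following groups has a non-real element of order $r$.
\begin{center}
\begin{tabular}{|c|l|}
\hline
$r$ & $T$\\
\hline
$3$ & ${}^2G_2(q)$, $q>3$\\
$7$ & $He$, $J_4$\\
$11$ & $M_{11}$, $M_{12}$, $M_{22}$, $M_{23}$, $HS$, $McL$, $Ly$, $Fi_{22}$\\
$19$ & $J_3$, $HN$\\
$23$ & $M_{24}$, $Co_1$, $Co_2$, $Co_3$, $Fi_{23}$, $Fi_{24}'$, $\mathbb{B}$, $\mathbb{M}$\\
$31$ & $Th$, $O'N$\\
\hline
\end{tabular}
\end{center}
\item Each of $J_2$, $Suz$, $Ru$ and ${}^2F_4(2)'$ has two classes of involutions of different sizes, and a self-centralizing subgroup of order $7$, $13$, $29$ and $13$ respectively.
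\item In $J_1$, the normalizer of a subgroup of order $7$ is a Frobenius group $7{:}6$.
\end{enumerate}
\end{lemma}

\section{Distances in the orbital graphs}

Let $G=T^k.X$ be of simple diagonal type, and let $\Gamma$ be the orbital graph containing an edge $\{D,Dm\}$, where $m\in T^k\setminus D$. Put $S=\{m^{\pm\gamma}:\gamma\in D_A\}$, and for $h\in T^k$ let $\|h\|$ be the distance in $\Gamma$ from $D$ to $Dh$. As $\Gamma$ is vertex-transitive, its diameter is the maximum of $\|h\|$.

\begin{lemma}\label{norm}
The number $\|h\|$ is the least $n$ such that $h\in DS^n$. Moreover
$$\|hh'\|\leq\|h\|+\|h'\|\quad\text{and}\quad \|h^{-1}\|=\|h^\gamma\|=\|h\|\quad\text{for }\gamma\in D_A.$$
\end{lemma}

\begin{proof}
The orbit of the pair $(D,Dm)$ contains $(Dm^{-1},D)$. Applying the stabilizer $D_A$ to these two pairs shows that the neighbours of $D$ are the points $Ds$ with $s\in S$. So the neighbours of $Dh$ are the points $Dsh$, and the first statement follows. The others hold because $D_A$ and the right multiplications preserve distances.
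\end{proof}

For a tuple $h=(h_1,\dots,h_n)$ of elements of $T$, of any length $n$, define
$$\mu_t^Y(h)=\min_{g\in T}\sum_{j=1}^n l_t^Y(g^{-1}h_j).$$
Abbreviate $\mu_t^Y$ and $l_t^Y$ to $\mu$ and $l$. If $(h,h')$ is the concatenation of two tuples, then clearly
\begin{equation}\label{concat}
\mu(h,h')\geq\mu(h)+\mu(h').
\end{equation}
Also, the triangle inequality $l(a^{-1}b)\leq l(g^{-1}a)+l(g^{-1}b)$ gives
\begin{equation}\label{triangle}
\mu(1,x)\geq l(x),\qquad 2\mu(1,x,y)\geq l(x)+l(y)+l(x^{-1}y).
\end{equation}

\begin{lemma}\label{mu}
For every $h\in T^k$ we have $\diam(\Gamma_0^t)\geq \mu_t^X(h)\geq\mu_t^A(h)$.
\end{lemma}

\begin{proof}
Take $\Gamma=\Gamma_0^t$ and $m=(1^{k-1},t)$. By Lemma \ref{norm}, there is $g\in T$ such that $(g^{-1}h_1,\dots,g^{-1}h_k)$ is a product of $\|h\|$ elements of $S$. Each element of $S$ has just one non-identity entry, and it lies in $t^{\pm X_0}$. Hence $\sum_j l_t^X(g^{-1}h_j)\leq\|h\|$. The second inequality holds as $l_t^X\geq l_t^A$.
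\end{proof}

\begin{theorem}\label{bounds}
Let $c=c_X(T,t)$. Then
$$\tfrac12(k-1)c+1\leq\diam(\Gamma_0^t)\leq(k-1)c_i(T),$$
and $\diam(\Gamma_0^t)\geq\frac12kc$ if $k$ is even. If $k=2$, then $\orbdiam(G)=c_X(T)$.
\end{theorem}

\begin{proof}
Choose $x$ with $l_t^X(x)=c$, and a conjugate $y\neq x$ of $x$. By (\ref{triangle}) we have $\mu_t^X(1,x)\geq c$ and $\mu_t^X(1,x,y)\geq c+1$. Form a $k$-tuple from copies of $(1,x)$, together with one copy of $(1,x,y)$ if $k$ is odd. By (\ref{concat}) and Lemma \ref{mu}, the diameter is at least $\frac12(k-1)c+1$ for $k$ odd, and at least $\frac12kc\geq\frac12(k-1)c+1$ for $k$ even.

For the upper bound, write an arbitrary point as $Dh$ with $h_1=1$. For each $j\geq 2$, the set $S$ contains a tuple whose only non-identity entry is in position $j$. This is clear for $k=2$, and follows from transitivity on the coordinates for $k\geq 3$. Since $S$ is closed under inversion and $D$-conjugation, each of $h_2,\dots,h_k$ can be produced by at most $c_i(T)$ factors from $S$.

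If $k=2$, then every orbital graph is some $\Gamma_0^t$. Since $D(a,1)=D(1,a^{-1})$, the neighbours of $D(1,g)$ are the points $D(1,sg)$ with $s\in t^{\pm X_0}$. So $\diam(\Gamma_0^t)=c_X(T,t)$.
\end{proof}

\section{Lengths in Finite Simple Groups}\label{lengths}

In this section $l$ and $\mu$ mean $l_t^A$ and $\mu_t^A$.

\begin{definition}
We say that $T$ has a wide triangle if there are $t\in T\setminus1$ and $x,y\in T$ such that $l(x)$, $l(y)$ and $l(x^{-1}y)$ are all at least $3$.
\end{definition}

\subsection{Groups other than $PSL_2(q)$ and $J_1$}

\begin{prop}\label{generic}
If $T$ is not isomorphic to $J_1$ or to any $PSL_2(q)$, then $T$ has a wide triangle.
\end{prop}

\begin{proof}
Taking $y=x^2$, it is enough to find $t$ and $x$ such that $x$ and $x^2$ have length at least 3. We do this for all but the Suzuki groups. We use the isomorphisms $A_5\cong PSL_2(4)$, $A_6\cong Sp_4(2)'\cong PSL_2(9)$, ${}^2G_2(3)'\cong PSL_2(8)$ and $G_2(2)'\cong PSU_3(3)$.

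\underline{\textbf{Case 1, Alternating Groups}}

Let $T=A_n$ with $n\geq 7$, so that $\Aut(T)=S_n$. Let $t$ be a 3-cycle and $x$ a 7-cycle. An element of length at most 2 moves at most six points, while $x$ and $x^2$ move seven.

\underline{\textbf{Case 2, Groups of Lie Type}}

Let $T$ be as in Lemma \ref{lie}. Put $Z=Z(U_\alpha)$ and take $t\in Z\setminus 1$. We claim that any $s,s'\in t^{\pm A}$ generate either a $p$-group or a group isomorphic to a subgroup of $L$. (For long root elements this is well known, see for example \cite{AS}.)

After applying an automorphism we may assume that $s\in Z$. By parts 1 and 2 of Lemma \ref{lie}, we have $s'\in Z^{\phi b_1nb_2}$, where $b_1,b_2\in B$, $n\in N$, and $\phi$ normalizes $B$ and permutes the root subgroups. Both $Z$ and $Z^\phi$ are normal in $B$. So after conjugating the pair by $b_2^{-1}$, we have $s\in Z$ and $s'\in Z^{\phi n}=Z(U_\beta)$ for some root $\beta$. If $U_\beta=U_{-\alpha}$ then $\langle s,s'\rangle\leq L$, and otherwise $\langle s,s'\rangle$ is a $p$-group. This proves the claim.

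As $p$ divides $|L|$, it now suffices to find an odd prime $r$ that divides $|T|$ but not $|L|$, and to take $x$ of order $r$. Choose $r$ by Theorem \ref{zsig}, with
$$e=\begin{cases}3&\text{for } PSL_3(q),\ G_2(q),\ {}^3D_4(q),\\ 6&\text{for } PSU_3(q)\ (\text{here } q>2),\\ 12&\text{for } {}^2F_4(q),\\ 4&\text{otherwise.}\end{cases}$$
The order formula for $T$ has a factor $q^3-1$ or $q^6-1$ in the first row, $q^3+1$ in the second, $q^6+1$ in the third, and $q^4-1$ or $q^8-1$ in the last. The primes dividing its denominator divide $q^2-1$. So $r$ divides $|T|$. On the other hand $r$ is odd and does not divide $q(q^2-1)$, nor $q^2+1$ when $e=12$. So $r$ does not divide $|L|$.

\underline{\textbf{Case 3, The Remaining Groups}}

These are the groups in parts 1--3 of Lemma \ref{data}. Here $t$ will be an involution. Every element of length at most 2 is then inverted by a member of $t^{\pm A}$, and in particular is real.

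For ${}^2B_2(q)$, take $x$ and $y$ in distinct non-trivial cosets of $Z(U)$ in $U$. Then none of $x$, $y$, $x^{-1}y$ is real. For the groups in part 2, take $x$ non-real of order $r$. As $r$ is odd, $x^2$ is also non-real.

For the groups in part 3, let $x$ generate the self-centralizing subgroup. If two involutions invert $x$, then their product lies in $\langle x\rangle$ and has odd order, so they are conjugate. Hence one of the two classes of involutions has no member inverting $x$, or equivalently $x^2$. This class is $\Aut(T)$-invariant because the two classes differ in size, and we take $t$ in it.
\end{proof}

\subsection{The groups $PSL_2(q)$ and $J_1$}

\begin{lemma}\label{small}
Let $T$ be $PSL_2(q)$ or $J_1$.
\begin{enumerate}
\item If $c_A(T)\geq 3$, then $T$ has a wide triangle.
\item If $t$ is an involution, then there are $x,y,u\in T$ with
$$\mu(1,x)\geq 2,\qquad \mu(1,x,y)\geq 4,\qquad \mu(1,x,y,u)\geq 5.$$
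\end{enumerate}
\end{lemma}

\begin{proof}
1. Choose $t$ and $z$ with $l(z)\geq 3$. By Theorem \ref{acm} there are conjugates $z_1,z_2,z_3$ of $z$ with $z_1z_2z_3=1$. Take $x=z_1$ and $y=z_3^{-1}$, so that $x^{-1}y=z_2$.

2. We may assume that $q\neq 5$, as $PSL_2(5)\cong PSL_2(4)$. Let $U$ be a Sylow subgroup of order $q$ in $PSL_2(q)$, or of order 7 in $J_1$, and let $B=N_T(U)$. Then $U\cap U^g=1$ for $g\notin B$, and $B/U$ is cyclic of order $(q-1)/(2,q-1)$ or $6$ respectively. So $|B/U|\geq 3$, and $|B/U|$ is odd if $|U|$ is even.

Let $x\in B$ generate $B/U$, let $u\in U\setminus1$, and put $y=x^\epsilon u$, where $\epsilon=1$ if $|U|$ is odd and $\epsilon=-1$ otherwise. Each of $x$, $y$, $u^{-1}x$, $u^{-1}y$ generates $B/U$. The element $x^{-1}y$ either equals $u$ and has odd order, or equals $x^{-2}u$ and generates $B/U$. So all five elements have order greater than 2, and hence length at least 2. In particular $\mu(1,x)\geq 2$.

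Put $f(g)=l(g^{-1})+l(g^{-1}x)+l(g^{-1}y)$, and suppose that $f(g)\leq 3$. Then $g\notin\{1,x,y\}$, so all three terms equal 1. Thus $g$, $gx$ and $gy$ are involutions, and so $g$ inverts both $x$ and $y$. Therefore
$$u^g=(x^{-\epsilon}y)^g=x^{\epsilon}y^{-1}=x^\epsilon u^{-1}x^{-\epsilon}\in U,$$
which forces $g\in B$. But $B/U$ is abelian and $xU$ has order at least 3, so no element of $B$ inverts $x$. This contradiction shows that $f(g)\geq 4$ for all $g$, that is, $\mu(1,x,y)\geq4$.

Finally, $f(g)+l(g^{-1}u)\geq 5$ if $g\neq u$, while $f(u)\geq 1+2+2$. So $\mu(1,x,y,u)\geq 5$.
\end{proof}

\textbf{Remark} The tuples in part 2 differ from those in \cite[Lemma 5.2]{Rek}, where $x$ and $y$ lie in a common split torus of $PSL_2(q)$. With that choice a single involution inverts both, so that $\mu(1,x,y)\leq 3$. This is why we place $x$ and $y$ in different tori.

\section{Groups with small orbital diameter}

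\begin{prop}\label{strict}
Let $G=T^k.X$ be of simple diagonal type with $k\geq3$. Then $\orbdiam(G)\geq k+1$. If $c_A(T)\geq3$, then $\orbdiam(G)\geq k+2$.
\end{prop}

\begin{proof}
By Lemma \ref{mu} it suffices to find $t$ and $h\in T^k$ with $\mu_t^A(h)$ at least the stated bound. By (\ref{concat}), appending a pair $(1,x)$ with $l_t^A(x)\geq2$ increases $\mu_t^A$ by at least 2. So we need only treat $k=3$ and $k=4$.

Suppose that $c_A(T)\geq 3$. By Proposition \ref{generic} and Lemma \ref{small}(1), $T$ has a wide triangle, given by $t,x,y$ say. Then (\ref{concat}) and (\ref{triangle}) give $\mu_t^A(1,x,y)\geq\lceil 9/2\rceil=5$ and $\mu_t^A(1,x,1,x)\geq 6$.

Suppose that $c_A(T)=2$. Then $T$ has no wide triangle, so it is $PSL_2(q)$ or $J_1$ by Proposition \ref{generic}. Lemma \ref{small}(2) provides the required tuples.
\end{proof}

\begin{theorem}\label{classification}
Let $G=T^k.X$ be of simple diagonal type.
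\begin{enumerate}
\item If $\orbdiam(G)=2$, then $k=2$ and $c_A(T)=2$.
\item If $\orbdiam(G)=3$, then $k=2$ and $c_A(T)\leq 3$.
\item If $\orbdiam(G)=4$, then either $k=2$ and $c_A(T)\leq 4$, or $k=3$ and $c_A(T)=2$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $k=2$, then $2\leq c_A(T)\leq c_X(T)=\orbdiam(G)$ by Theorem \ref{bounds}. If $k\geq3$ and $\orbdiam(G)\leq4$, then Proposition \ref{strict} forces $k=3$, $\orbdiam(G)=4$ and $c_A(T)=2$.
\end{proof}

\section{An upper bound for $T^k.S_k$}

The proof below uses the familiar device of shrinking a support by taking a commutator. Its first step, which produces the tuple $(t,t^{-1},1^{k-2})$, is as in the proof of \cite[Thm 6.1]{Rek}.

\begin{theorem}\label{upper}
Let $k\geq 2$ and $G=T^k.S_k$. Then $\orbdiam(G)\leq 2(k+1)c_i(T)$.
\end{theorem}

\begin{proof}
Here $D_A=\Inn(T)\times S_k$. Put $c=c_i(T)$ and let $\Gamma$ be an orbital graph, with an edge $\{D,Dm\}$. We use Lemma \ref{norm} throughout. After permuting the coordinates and changing the coset representative, we may assume that $m=(t,1,m_3,\dots,m_k)$ with $t\neq1$. For $a\neq b$, let $e_{ab}(s)$ be the tuple with $s$ in position $a$, $s^{-1}$ in position $b$, and $1$ elsewhere.

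\underline{\textbf{Claim 1}} We have $\|e_{ab}(s)\|\leq2$ for all $a\neq b$ and $s\in t^{\pm T}$.

\underline{Proof of Claim 1} We have $e_{12}(t)=m\,(m^{(1\,2)})^{-1}$, so $\|e_{12}(t)\|\leq 2$. Each tuple in the claim is an image of $e_{12}(t)$ under $D_A$.

\underline{\textbf{Claim 2}} We have $\|(1^{k-1},g)\|\leq 6c$ for all $g\in T$.

\underline{Proof of Claim 2} Since $t^T$ generates $T$, there is $s\in t^T$ with $v=[t,s]\neq1$. As $m_2=1$, we have $[m,e_{12}(s)]=(v,1^{k-1})$, and so $\|(v,1^{k-1})\|\leq 1+2+1+2=6$. The same bound then holds for $(1^{k-1},w)$ whenever $w\in v^{\pm T}$, and $g$ is a product of at most $c$ such elements $w$.

Now let $Dh$ be any point, with $h_1=1$. For each $j$ with $2\leq j\leq k-1$, multiply $h$ on the right by at most $c$ tuples $e_{jk}(s)$ with $s\in t^{\pm T}$, chosen to make the $j$th entry trivial. What remains has the form $(1^{k-1},g)$. By the two claims,
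$$\|h\|\leq 2(k-2)c+6c=2(k+1)c.\qedhere$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACM} Z. Arad, D. Chillag and G. Moran, Groups with a small covering number, in \textit{Products of Conjugacy Classes in Groups}, Lecture Notes in Math. 1112, Springer, 1985.

\bibitem{AS} M. Aschbacher and G. M. Seitz, Involutions in Chevalley groups over fields of even order, \textit{Nagoya Math. J.} 63 (1976), 1--91.

\bibitem{Carter} R. W. Carter, \textit{Simple Groups of Lie Type}, Wiley, 1972.

\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \textit{Atlas of Finite Groups}, Clarendon Press, 1985.

\bibitem{DM} J. D. Dixon and B. Mortimer, \textit{Permutation Groups}, Springer, 1996.

\bibitem{DLR} D. Dona, M. W. Liebeck and K. Rekv\'enyi, Involutions in finite simple groups as products of conjugates, arXiv:2402.08497.

\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \textit{The Classification of the Finite Simple Groups, Number 3}, Amer. Math. Soc., 1998.

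\bibitem{LMT} M. W. Liebeck, D. Macpherson and K. Tent, Primitive permutation groups of bounded orbital diameter, \textit{Proc. London Math. Soc.} 100 (2010), 216--248.

\bibitem{Rek} K. Rekv\'enyi, On the orbital diameter of groups of diagonal type, arXiv:2102.09867. All references are to the arXiv version.

\bibitem{Suzuki} M. Suzuki, On a class of doubly transitive groups, \textit{Ann. of Math.} 75 (1962), 105--145.

\bibitem{Ward} H. N. Ward, On Ree's series of simple groups, \textit{Trans. Amer. Math. Soc.} 121 (1966), 62--89.

\bibitem{Zs} K. Zsigmondy, Zur Theorie der Potenzreste, \textit{Monatsh. Math. Phys.} 3 (1892), 265--284.

\end{thebibliography}

\end{document}
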